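\documentclass[pra,onecolumn,aps,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gsc}{G_{\rm sc}}
\newcommand{\rsc}{\mu_{\rm sc}}

\begin{document}

\title{Random fermions: Thermal entanglement in every eigenstate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random free fermions are thermal in a typical eigenstate, but they have exponentially many outliers. We determine how far from thermal the worst eigenstate can be. For independent couplings with a smooth sub-Gaussian density, we prove that the entanglement entropy follows the free-fermion Page curve in all $2^N$ eigenstates and for all large subsystems at once. For random interactions with unitarily invariant law, such as those of the complex SYK model, we prove that in every eigenstate the entropy of any $m$ sites is thermal up to $2m^2/N+O(\sqrt m)$. In both cases each eigenstate at finite filling satisfies the Eigenstate Thermalization Hypothesis for all few-site observables, away from a bounded number of sites.
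\end{abstract}

\maketitle

\section{Introduction}

This article is about the following question:
\begin{itemize}
\item If a random Hamiltonian is thermal on average, what can be said about its worst eigenstate?
\end{itemize}
The Eigenstate Thermalization Hypothesis (ETH) \cite{deutsch,srednicki} asks that eigenstates $|\Psi\rangle$ and few-body observables $\mathcal O$ satisfy
\begin{equation}\label{eth}
\langle\Psi|\mathcal O|\Psi\rangle=\Tr(\rho^{\rm Gibbs}\mathcal O)+\text{small error}\;.
\end{equation}
Knowing this for typical eigenstates does not guarantee thermalization, since an initial state may be supported on the atypical ones.

Mag\'an \cite{magan} gave a solvable example of (\ref{eth}). It consists of $N$ fermionic sites with Hamiltonian
\begin{equation}\label{H}
H=\alpha\sum_i c_i^\dagger c_i+\eta\sum_{i,j}V_{ij}\,c_i^\dagger c_j\;,
\end{equation}
where $V$ is taken from the Gaussian orthogonal ensemble (GOE). For a given eigenstate with $N_p\gg1$ particles he computed the mean and variance of the correlations, and the mean entanglement entropy $S_A$ of a set $A$ of $m\lesssim N_p$ sites. He also conjectured that ETH is typical for random interactions, such as those of the complex Sachdev-Ye-Kitaev (SYK) model \cite{sachdev}.

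The typical entropy is now known for all subsystem sizes \cite{lcb,lrv,bhk,review,ygc,pastur}. Write $f=m/N$, $\nu=N_p/N$ and $h(x)=-x\log x-(1-x)\log(1-x)$. Then $S_A\simeq Ns(f,\nu)$, where the free-fermion Page curve is
\begin{equation}\label{page}
s(f,\nu)=f\,h(\nu)-f-(1-f)\log(1-f)\;,\qquad f\le\nu\le\tfrac12\;,
\end{equation}
extended by the symmetries $f\leftrightarrow\nu$, $f\to1-f$ and $\nu\to1-\nu$. On the other hand, exponentially many eigenstates violate (\ref{eth}) \cite{outliers}; see also \cite{guo}.

The derivations of (\ref{page}) rely on Haar distributed eigenvectors, although the curve is expected to be universal \cite{lrv,sur}. For non-Gaussian $V$, asymptotic freeness \cite{agz} applies to states that fill fixed energy intervals, and randomly chosen eigenstates can be approached through \cite{ces,kunisky}. Neither route reaches all eigenstates. For the SYK model, thermal entanglement was argued for in \cite{huanggu}; see also \cite{definetti}. Following a strategy of He \cite{he}, Nanda and Wang \cite{nanda} recently proved a volume law across balanced cuts for all eigenstates of the quartic Majorana model.

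This leaves three questions:
\begin{itemize}
\item Can some eigenstate, for some choice of subsystem, leave the curve (\ref{page})?
\item Does the answer depend on the couplings being Gaussian?
\item With interactions, does every eigenstate have the thermal entropy per site, and with what error?
\end{itemize}
Our objective is to answer them. In Sec.~\ref{free} we treat (\ref{H}) with couplings drawn from any smooth sub-Gaussian density. We prove that for each $\varepsilon>0$, with probability tending to one,
\begin{equation}\label{main1}
|S_A-Ns(f,\nu)|\le\varepsilon m\qquad\text{for all eigenstates and all $A$ with } m\ge m_0(\varepsilon)\;,
\end{equation}
where $m_0$ does not depend on $N$. In Sec.~\ref{int} we treat any number-conserving random Hamiltonian whose law is invariant under unitary changes of the one-particle basis. We prove that, with probability at least $1-e^{-N}$,
\begin{equation}\label{main2}
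|S_A-m\,h(\nu)|\le\frac{2m^2}{N}+C\sqrt m\qquad\text{for all eigenstates and all }A\;.
\end{equation}
In Sec.~\ref{err} we deduce (\ref{eth}) for every eigenstate, away from a bounded set of sites.

For Haar eigenvectors, a statement like (\ref{main1}) follows from concentration of measure and a union bound, in the manner of \cite{hlw,jekel}. The difficulty lies in non-Gaussian couplings, which have no continuous symmetry. We show that they are nevertheless close, in relative entropy, to an ensemble that is invariant under rotations inside narrow energy windows. Such a local invariance is a familiar heuristic for ETH \cite{deutsch,foini}. To make it rigorous we combine two known ideas: extracting a Gaussian component from a smooth law \cite{eprsy}, and conditioning on a noisy observation \cite{eldan,elalaoui}. For (\ref{main2}) we use rotational invariance as in \cite{he,nanda}, and the new ingredient is an entropy inequality valid for arbitrary fermionic states.

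\section{Random free fermions and the entanglement of all eigenstates}\label{free}

Let $\eta\neq0$, and let $V$ be real symmetric with independent entries $V_{ij}$, $i\le j$. The off-diagonal entries share one law, of unit variance, and the diagonal entries share another. We assume that both laws are centered, sub-Gaussian and independent of $N$, with a density
\begin{equation}\label{smooth}
e^{-\phi(x)}\;,\qquad \phi\in C^2(\mathbb R)\;,\qquad |\phi''(x)|\le C(1+|x|)^C\;.
\end{equation}
Examples are the GOE, densities proportional to $e^{-ax^4}$, and random signs blurred by an arbitrarily weak fixed Gaussian noise. Below, $N$ is large, and $C$ denotes constants that may depend on these laws and change from line to line. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert-Schmidt norms, and $D(\cdot\|\cdot)$ for relative entropy.

Almost surely $H$ is nondegenerate. Its eigenstates are obtained by filling a set $\mathcal A$ of eigenvectors $\psi^a$ of $V$. The correlation matrix $\langle c_i^\dagger c_j\rangle$ is then the projector $Q=\sum_{a\in\mathcal A}\psi^a\psi^{aT}$. Let $P$ be the projector on the sites of $A$, and $Q_A$ the corresponding $m\times m$ block of $Q$. Then \cite{peschel}
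\begin{equation}
S_A=\Tr h(Q_A)=\Tr h(PQP)\;.
\end{equation}

Let $\rsc$ be the semicircle law on $[-2,2]$ and $\Gsc(z)=\int(\lambda-z)^{-1}d\rsc(\lambda)$. By a Wigner matrix we mean a real symmetric $W$ such that the $\sqrt N W_{ij}$, $i\le j$, are independent, centered and uniformly sub-Gaussian, with variance one off the diagonal and a common variance of order one on it. We use five standard facts.

\begin{itemize}
\item[(F1)] \emph{Rigidity} \cite{eyy}. With probability at least $1-N^{-3}$, the number of eigenvalues of $W$ in any interval $I$ is $N\rsc(I)+O(N^{1/20})$, and $\|W\|\le2+N^{-2/3+1/20}$.

\item[(F2)] \emph{Concentration on groups} \cite{meckes}. On a product of groups $SO(L_k)$ or $U(L_k)$ with all $L_k\ge L\ge3$, let $F$ be $\lambda$-Lipschitz in the Hilbert-Schmidt metric. Under the Haar measure, $\Prob(|F-\E F|>u)\le2e^{-Lu^2/(C\lambda^2)}$, and so ${\rm Var}\,F\le C\lambda^2/L$.

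\item[(F3)] \emph{Asymptotic freeness} \cite{agz,collins}. A Wigner matrix, or a bounded matrix conjugated by a Haar orthogonal matrix, is asymptotically free in probability from any bounded deterministic family with a limiting law. For free projectors $P,Q$ with traces $f,\nu$, let $\mu_r(f,\nu)$ be the trace of $(PQ)^r$. The numbers $\mu_r/f$ are the moments of a law on $[0,1]$ with mean $\nu$ and variance $f\nu(1-\nu)$. The average of $h$ in this law is $s(f,\nu)/f$ \cite{lcb,review}.

\item[(F4)] \emph{Weingarten formula} \cite{collins}. For Haar $R\in SO(L)$ and $L$ large, odd moments of fixed order vanish, and
\[
\E\,R_{i_1j_1}\cdots R_{i_{2n}j_{2n}}=\sum_{\pi,\pi'}\delta_\pi(i)\,\delta_{\pi'}(j)\,{\rm Wg}(\pi,\pi')\;,\qquad|{\rm Wg}(\pi,\pi')|\le C_nL^{-n-d(\pi,\pi')}\;.
\]
The sum is over pairings, and $\delta_\pi$ forces paired indices to agree. The metric $d(\pi,\pi')$ is $n$ minus the number of loops of $\pi\cup\pi'$.

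\item[(F5)] \emph{Independent variables.} If a vector $X$ has independent centered sub-Gaussian entries of unit variance, then $|X^TMX-\Tr M|\le C(\sqrt\ell\,\|M\|_2+\ell\|M\|)$ with probability at least $1-4e^{-\ell}$ \cite{rv}. In a product probability space with $n$ coordinates, the points at Hamming distance at least $d$ from a set of measure $\ge1/2$ have measure at most $2e^{-d^2/n}$ \cite{talagrand}.
\end{itemize}

\emph{A hidden rotational symmetry.} Fix an integer $K$ with $K_0\le K\le2N^{7/8}$, where $K_0$ is a large constant, and set $t=K^{-2/3}$. Let $Z$ be an independent GOE matrix with $\E Z_{ij}^2=1+\delta_{ij}$, and define
\begin{equation}
Y=V+\sqrt t\,Z\;,\qquad V^0=\E[V|Y]\;,\qquad W=\frac{V^0}{v\sqrt N}\;,
\end{equation}
where $v^2$ is the off-diagonal variance of $V^0$. The entries of $V^0$ are independent and centered. By Jensen's inequality they are sub-Gaussian uniformly in $t$. Their variances differ from those of $V$ by at most $2t$. Hence $W$ is a Wigner matrix.

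Cut the real line into consecutive intervals $I_1,\dots,I_K$ with $\rsc(I_k)=1/K$. Let $x_k$ and $w_k$ be the midpoint and length of $I_k\cap[-2,2]$. With $k'=\min(k,K+1-k)$, the square-root edges of $\rsc$ give $w_k\asymp K^{-2/3}k'^{-1/3}$ and $2-|x_k|\le C(k'/K)^{2/3}$. Since $\im\Gsc(x+iy)\le C\sqrt{2-|x|+y}$ for $|x|\le2$, we get
\begin{equation}\label{windows}
\sum_kw_k^2\le\frac CK\;,\qquad w_k\im\Gsc(x_k+iw_k)\le\frac CK\;.
\end{equation}
Let $E_k$ be the spectral projector of $W$ on $I_k$. When (F1) holds, its rank is $L_k=N/K+O(N^{1/20})$, and each eigenvalue in $I_k$ lies within $w_k$ of $x_k$. Therefore
\begin{equation}\label{flat}
\bar V=v\sqrt N\sum_kx_kE_k\qquad\text{satisfies}\qquad\|V^0-\bar V\|_2^2\le CN^2/K^2\;.
\end{equation}
At fixed $Y$ we compare $V$ with $V'=\bar V+\sqrt t\,Z'$, where $Z'$ is a new GOE matrix. The law of $V'$ is exactly invariant under conjugation by the group $\mathcal K=\prod_kSO(L_k)$, whose factors act on the ranges of the $E_k$.

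Consider one entry $\xi$ of $V$, observed as $y$ with noise of variance $t'\in\{t,2t\}$. Its conditional density is $q(x)\propto e^{-\phi(x)-(x-y)^2/2t'}$. Let $\gamma$ be the Gaussian density with variance $t'$ and the same mean as $q$. The derivative of $\log(q/\gamma)$ is $-\phi'$ plus a constant, and it has zero mean under $q$. The Gaussian logarithmic Sobolev inequality \cite{gross} and (\ref{smooth}) then give
\begin{equation}
\E\,D(q\|\gamma)\le\frac{t'}2\,\E\,{\rm Var}(\phi'(\xi)\,|\,y)\le\frac{t'}2\,\E\,(\phi'(\xi)-\phi'(y))^2\le Ct^2\;.
\end{equation}
Shifting the mean of $\gamma$ by $a$ adds exactly $a^2/2t'$ to the relative entropy. The entries remain independent given $Y$, so these contributions add. By (\ref{flat}),
\begin{equation}\label{cost}
\E\left[\mathbf 1_{\rm (F1)}\,D\big({\rm Law}(V|Y)\,\|\,{\rm Law}(V'|Y)\big)\right]\le CN^2\Big(t^2+\frac1{K^2t}\Big)\le CN^2K^{-4/3}\;.
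\end{equation}

Now declare some pairs $(A,Q)$ to be \emph{bad}. Let $\Omega$ be an event that is determined by $Y$ and on which (F1) holds. Suppose that on $\Omega$, for every $A$ and every fixed real projector $Q$, the pair $(A,RQR^T)$ is bad with probability at most $e^{-\Lambda}$ over Haar $R\in\mathcal K$, where $\Lambda\ge4N$. We claim that
\begin{equation}\label{transfer}
\Prob(\text{some subsystem and some eigenstate of $H$ form a bad pair})\le\Prob(\Omega^c)+\frac{CN^2K^{-4/3}}{\Lambda}\;.
\end{equation}
Indeed, conjugating $V'$ by $R$ sends each of its correlation matrices $Q$ to $RQR^T$. So for $V'$ the event in (\ref{transfer}) has conditional probability at most $4^Ne^{-\Lambda}\le e^{-\Lambda/2}$. For any two laws and any event $\mathcal E$, monotonicity of relative entropy gives $\Prob(\mathcal E)\log[1/\Prob'(\mathcal E)]\le D(\Prob\|\Prob')+\log2$. Averaging over $Y\in\Omega$ and using (\ref{cost}) proves the claim.

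For extensive subsystems, concentration on $\mathcal K$ will give $\Lambda$ of order $N^2/K$. The argument works because the cost $N^2K^{-4/3}$ is smaller.

\emph{Extensive subsystems.} We show that for each fixed $r\ge1$,
\begin{equation}\label{moments}
\max_{A,\mathcal A}\big|N^{-1}\Tr(PQ)^r-\mu_r(f,\nu)\big|\to0\qquad\text{in probability}\;.
\end{equation}
Keep $K$ fixed as $N\to\infty$. Consider the finitely many traces
\begin{equation}
\tau(P)=N^{-1}\Tr(PE_{k_1}\cdots PE_{k_j})\;,\qquad j\le r\;.
\end{equation}
We first check that they approach their free values simultaneously for all $A$.

Replace the indicator of each $I_k$ by a Lipschitz function with values in $[0,1]$ that differs from it only within $\zeta$ of the endpoints. By (F1) this changes $\tau$ by $O(\zeta)$ for every $P$, and the free value also changes by $O(\zeta)$. Condition on $|V^0_{ij}|\le\log N$ for all $i,j$. This event has probability tending to one, and conditioning on it keeps the entries independent.

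For each $A$, the smoothed trace is within $\zeta$ of its free value with probability at least $1/2$. This holds uniformly in $A$, since (F3) applies to any sequence of subsystems along which $f$ converges. Changing $N^{7/4}$ entries moves $W$ by $o(\sqrt N)$ in $\|\cdot\|_2$. Lipschitz functions of a symmetric matrix are Lipschitz in this norm, so the smoothed trace moves by $o(1)$. By (F5), a deviation larger than $2\zeta$ therefore has probability at most $2e^{-N^{3/2}}$. We sum over the $2^N$ subsystems and let $\zeta\to0$. This gives an event $\Omega$, with $\Prob(\Omega)\to1$, on which all the $\tau(P)$ are within $o(1)$ of their free values.

By (F3), the traces $\tau(O^TPO)$ with $O$ Haar in $O(N)$ approach the same values. Hence, on $\Omega$,
\begin{equation}\label{sametau}
\max_A\E_O|\tau(P)-\tau(O^TPO)|=o(1)\;.
\end{equation}

Next, expand $\E_R\,N^{-1}\Tr(PRQR^T)^r$ for arbitrary real projectors $P$ and $Q$. Assign a window to each of the $2r$ factors $R$ and apply (F4) in each window. The matrices $P$ contract the row indices according to a pairing $\pi_P$, and the matrices $Q$ contract the column indices according to a pairing $\pi_Q$. These two pairings form one loop, so $d(\pi_P,\pi_Q)=r-1$. A term $(\pi,\pi')$ of the expansion consists of the prefactor $N^{-1}$ and
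\begin{itemize}
\item a Weingarten weight of order $N^{-r-d(\pi,\pi')}$;
\item $r-d(\pi_P,\pi)$ traces of the form $N\tau(P)$;
\item $r-d(\pi',\pi_Q)$ traces of words in $Q$ and the $E_k$, each at most $N$ in modulus.
\end{itemize}
The total power of $N$ is $r-1-d(\pi_P,\pi)-d(\pi,\pi')-d(\pi',\pi_Q)$, which is at most zero by the triangle inequality. The average is thus a polynomial in the $\tau(P)$, with coefficients that do not depend on $P$ and are bounded uniformly in $N$ and $Q$. By (\ref{sametau}) we may replace $P$ by $O^TPO$ and average over $O$. Since $OR$ is Haar distributed,
\begin{equation}
\E_R\,N^{-1}\Tr(PRQR^T)^r=\mu_r(f,\nu)+o(1)
\end{equation}
on $\Omega$, uniformly in $A$ and $Q$.

The function being averaged is $2r/\sqrt N$-Lipschitz in $R$. Call a pair bad if the difference in (\ref{moments}) exceeds a fixed $u>0$. By (F2) we can take $\Lambda=u^2N^2/(C_rK)$, with $C_r$ independent of $K$. Then (\ref{transfer}) bounds the probability of a bad pair by $o(1)+C_ru^{-2}K^{-1/3}$. The event does not depend on $K$, so letting $K\to\infty$ proves (\ref{moments}).

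\emph{Small subsystems.} An error $o(N)$ says nothing when $m\ll N$. In this regime we use windows that shrink with $f$. Fix $m$ with $f=m/N\le f_0$, where $f_0$ is a small constant, and set
\begin{equation}
K=\lceil f^{-7/8}\rceil\;,\qquad\ell=Nf^{15/16}\;,\qquad\delta=f^{1/64}\;.
\end{equation}
Note that $\ell=mf^{-1/16}\ge N^{1/16}$ and $\ell K/N\le2\delta^4$. The constants below do not depend on $f_0$.

We first show that sparse vectors spread evenly over the windows. Precisely, there is an event $\Omega$ of probability at least $1-2N^{-3}$ on which (F1) holds and every real unit vector $u$ supported on $m$ sites satisfies
\begin{equation}\label{spread}
\max_k\,u^TE_ku\le\frac CK\;,\qquad\sum_k\Big|u^TE_ku-\frac1K\Big|\le C\delta\;.
\end{equation}
We use the Schur complement method of \cite{esy}. Take $z=x+iy$ with $|x|\le3$, $y\le1$ and $\theta=\ell/(Ny)$ smaller than a small constant. Let $G=(W-z)^{-1}$, and let $G'$ be the resolvent of the block of $W$ on the complement $\bar A$. Then
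\begin{equation}\label{schur}
G_{AA}=(W_{AA}-z-W_{A\bar A}\,G'\,W_{\bar AA})^{-1}\;.
\end{equation}
By interlacing and (F1), the eigenvalue counting function of that block differs from that of $N\rsc$ by at most $m+CN^{1/20}\le C\ell$. Integration by parts gives $|N^{-1}\Tr G'-\Gsc|\le C\theta$. Also $\|G'\|\le1/y$ and $\|G'\|_2^2=\im\Tr G'/y$.

For a fixed unit vector $u\in\mathbb R^A$, the vector $\sqrt N\,W_{\bar AA}u$ is independent of $G'$ and satisfies the hypotheses of (F5). The variable $\sqrt N\,u^TW_{AA}u$ is sub-Gaussian. So when (F1) holds, outside an event of probability $Ce^{-\ell}$,
\begin{equation}\label{quad}
|u^TW_{AA}u|+|u^TW_{A\bar A}G'W_{\bar AA}u-\Gsc|\le C\big(\sqrt{\theta\im\Gsc}+\theta\big)\;.
\end{equation}
Here we used $\ell/N=\theta y\le C\theta\im\Gsc$. Take a union bound over the $\binom Nm$ sets $A$, over a $1/4$-net of $9^m$ vectors $u$, and over a grid of $N^C$ values of $z$. There are at most $\exp[m\log(9e/f)+C\log N]\le e^{\ell/2}$ cases. Applying the net to real and imaginary parts turns (\ref{quad}) into an operator norm bound. Since $-z-\Gsc=1/\Gsc$ and $|\Gsc|\le1$, equation (\ref{schur}) yields
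\begin{equation}\label{local}
\|G_{AA}(z)-\Gsc(z)\|\le C\big(\sqrt{\theta\im\Gsc}+\theta\big)\qquad\text{for all $A$ with }|A|=m\;.
\end{equation}
This extends from the grid to all admissible $z$, because $G$ and $\Gsc$ are $N^2$-Lipschitz there.

For the first part of (\ref{spread}) take $z=x_k+iw_k$, for which $\theta\le C\delta^4$. By (\ref{local}) and (\ref{windows}),
\[
u^TE_ku\le2w_k\im u^TGu\le Cw_k(\im\Gsc+\theta)\le C/K+C\ell/N\le C/K\;.
\]
For the second part take $y=\delta^2/K$. Then $\theta\le2\delta^2$, so $|u^TGu-\Gsc|\le C\delta$ for $|x|\le3$. In particular the spectral measure $\mu_u$ of $W$ in the vector $u$ gives mass at most $Cy$ to intervals of length $y$, as does $\rsc$. Let $\chi$ equal the sign of $u^TE_ku-1/K$ on $I_k\cap[-3,3]$ and vanish elsewhere. The sum in (\ref{spread}) is $\int\chi\,d(\mu_u-\rsc)$. For the Poisson smoothing $\chi_y$ of $\chi$ we have
\[
\int\chi_y\,d(\mu_u-\rsc)=\frac1\pi\int\chi(x)\,\im\big(u^TGu-\Gsc\big)(x+iy)\,dx=O(\delta)\;.
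\]
Moreover $|\chi-\chi_y|\le C\delta$ except within $y/\delta$ of the at most $K+1$ jumps of $\chi$. That region has mass at most $CKy/\delta=C\delta$ in both measures. This proves (\ref{spread}).

Now work on $\Omega$, fix $A$ and a projector $Q$, and put $X=R(Q-\nu)R^T$. Then $\|X\|\le1$ and $\Tr X=0$. Let $T=PTP$ be a real matrix with $\|T\|_2=1$. Along $e^{aB}R$, with $B$ antisymmetric and block diagonal, the derivative of $\Tr(TX)$ is $\Tr(BXT)-\Tr(BTX)$. By (\ref{spread}) we have $\|PE_k\|^2\le C/K$, so
\[
|\Tr(BXT)|\le\|B\|_2\Big(\sum_k\|E_kXT\|_2^2\,\|PE_k\|^2\Big)^{1/2}\le\frac C{\sqrt K}\,\|B\|_2\;.
\]
The other term obeys the same bound. Hence each entry of $PXP$ is $C/\sqrt K$-Lipschitz in $R$, and so is $F=\|PXP\|_2=\sup_T\Tr(TX)$. This gain compensates for the small size $N/K$ of the blocks, and (F2) gives
\begin{equation}\label{conc}
{\rm Var}_R\,X_{ij}\le C/N\quad(i,j\in A)\;,\qquad\Prob_R(F>\E_RF+a)\le2e^{-Na^2/C}\;.
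\end{equation}
The mean is $\E_RX=\sum_kb_kE_k$, with $|b_k|\le1$ and $\sum_kb_kL_k=0$. It therefore equals $\sum_kb_k(E_k-L_k/N)$. Since $\sum_k|L_k/N-1/K|\le CK\ell/N\le C\delta$, equation (\ref{spread}) gives $\|P(\E_RX)P\|\le C\delta$. Thus
\begin{equation}
\E_RF^2\le Cm\delta^2+Cm^2/N\le Cmf^{1/32}\;.
\end{equation}

Call a pair with $|A|=m$ bad if $\|Q_A-\nu\|_2^2>C_1(1+mf^{1/32})$. For a large constant $C_1$, equation (\ref{conc}) allows $\Lambda=4N(1+mf^{1/32})$. By (\ref{transfer}), a bad pair occurs with probability at most
\begin{equation}
2N^{-3}+\frac{CN^2f^{7/6}}{Nmf^{1/32}}\le2N^{-3}+Cf^{1/8}\;.
\end{equation}
Summing over $m=1,2,4,\dots$ up to $f_0N$ gives $Cf_0^{1/8}+o(1)$. The norm $\|Q_A-\nu\|_2$ increases with $A$, so these sizes control all $m\le f_0N/2$, with a larger constant. For $m\ge f_0N/2$, equation (\ref{moments}) with $r=1,2$ gives $\|Q_A-\nu\|_2^2=mf\nu(1-\nu)+o(N)\le mf$. Since $f_0$ can be taken arbitrarily small, with probability tending to one
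\begin{equation}\label{corr}
\sum_{i,j\in A}\big|\langle c_i^\dagger c_j\rangle-\nu\delta_{ij}\big|^2\le C\big(1+mf^{1/32}\big)\qquad\text{for all eigenstates and all }A\;.
\end{equation}

\emph{The entropy.} By uniform continuity, $|h(x)-h(\nu)|\le\varepsilon/4+C_\varepsilon(x-\nu)^2$ for all $x,\nu\in[0,1]$. Apply this to the eigenvalues of $Q_A$, using (\ref{corr}), and to the limiting law in (F3). We obtain
\[
|S_A-mh(\nu)|+|Ns(f,\nu)-mh(\nu)|\le\varepsilon m/2+C_\varepsilon'\big(1+mf^{1/32}\big)\;.
\]
This proves (\ref{main1}) for $m\ge m_0(\varepsilon)$ and $f\le f_1(\varepsilon)$, with $f_1$ small enough. For $f\ge f_1$, approximate $h$ uniformly on $[0,1]$ by polynomials vanishing at zero. Then (\ref{moments}) gives $S_A=Ns(f,\nu)+o(N)$ uniformly, and the error is below $\varepsilon m$ for large $N$.

We have proved the following for all couplings satisfying the assumptions of this section. Each statement holds with probability tending to one as $N\to\infty$.
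\begin{itemize}
\item The correlations of every eigenstate, on every subsystem, satisfy (\ref{corr}).
\item For each $\varepsilon>0$ there is an $m_0$, independent of $N$, such that $|S_A-Ns(f,\nu)|\le\varepsilon m$ for every eigenstate and every subsystem with $m\ge m_0$. The subsystem may be chosen after inspecting the Hamiltonian and the eigenstate.
\end{itemize}

\section{Random interacting fermions, entanglement entropy and ETH}\label{int}

For $U\in U(N)$, let $\Gamma(U)$ be the corresponding rotation of the Fock space. We now let $H$ be any random Hamiltonian that conserves particle number and has the same law as $\Gamma(U)H\Gamma(U)^\dagger$ for every $U$. An example is a $q$-body interaction whose couplings form a Gaussian unitary matrix on the antisymmetric $q$-particle space. The case $q=2$ is the complex SYK model, and independent sums of such terms are also allowed. Eigenstates are taken with definite particle number. In a degenerate eigenspace the basis is chosen uniformly at random.

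The eigenbasis has the same law as its image under an independent Haar rotation $\Gamma(U)$. It is therefore enough to study $\Gamma(U)|\Psi\rangle$ for an arbitrary fixed state $|\Psi\rangle$ with $p=N_p$ particles. The empty and full states are trivial. Exchanging particles and holes if necessary, we assume $0<\nu\le1/2$.

Let $\rho_A$ be the reduced state on $A$. Let $\sigma_A$ be the product state in which each site is occupied with probability $\nu$. If $N_A$ counts the particles in $A$, then
\begin{equation}\label{rel}
D(\rho_A\|\sigma_A)=mh(\nu)-S_A+(\langle N_A\rangle-m\nu)\log\frac{1-\nu}\nu\;.
\end{equation}
Since $\E_U\langle N_A\rangle=m\nu$, the average of (\ref{rel}) is the entropy deficit $\Delta(m)=mh(\nu)-\E_US_A\ge0$. We will show that, for every $|\Psi\rangle$,
\begin{equation}\label{deficit}
\Delta(m)\le\frac{m(2m+1)}N\;.
\end{equation}

\emph{Two copies.} Strong subadditivity holds for even fermionic states \cite{araki}, so $\Delta$ is convex in $m$. Let $A'$ contain each site independently with probability $f=m/N$. As $\rho_{A'}$ commutes with $\sigma_{A'}$, Jensen's inequality gives
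\begin{equation}\label{jensen}
\Delta(m)\le\E\,\Delta(|A'|)\le\log\E_{U,A'}\Tr\big(\rho_{A'}^2\sigma_{A'}^{-1}\big)\;.
\end{equation}
Introduce a second copy $c_i'$ of the fermions, and let $|\Phi\rangle$ consist of two copies of $\Gamma(U)|\Psi\rangle$. Let $F_i$ be the on-site unitary that fixes the vacuum and sends $c_i^\dagger\to c_i'^\dagger$ and $c_i'^\dagger\to-c_i^\dagger$. It equals $1$ on empty and doubly occupied sites, and has eigenvalues $\pm i$ on singly occupied ones.

In the expectation value of $\prod_{i\in A'}F_i$, number conservation forces both copies to have the same number $n$ of particles in $A'$. The sign $(-1)^n$ from the definition of $F_i$ then cancels the sign $(-1)^{n^2}$ from reordering the fermions. So this operator acts as the usual swap, and
\begin{equation}
\Tr\big(\rho_{A'}^2\sigma_{A'}^{-1}\big)=\langle\Phi|\prod_{i\in A'}T_i|\Phi\rangle\;,\qquad T_i=F_i\,\nu^{-n_i/2}(1-\nu)^{-(2-n_i)/2}\;,
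\end{equation}
where $n_i\in\{0,1,2\}$ counts the particles of both copies at site $i$.

Averaging over $A'$ gives the normal operator $\prod_i(1-f+fT_i)$. Its $i$-th factor has modulus $a$, $\sqrt g$ or $b$ for $n_i=0$, $1$ or $2$, where
\begin{equation}
a=1+\frac{f\nu}{1-\nu}\;,\qquad b=1-f+\frac f\nu\;,\qquad g=(1-f)^2+\frac{f^2}{\nu(1-\nu)}=ab-\frac{f(1-f)}{\nu(1-\nu)}\;.
\end{equation}
If $2k$ sites are singly occupied, then $p-k$ are doubly occupied and $N-p-k$ are empty. Bounding the operator by its modulus, we find
\begin{equation}\label{omega}
e^{\Delta(m)}\le\E_U\langle\Phi|\omega(k)|\Phi\rangle\;,\qquad\omega(k)=a^{N-p}\,b^p\Big(\frac g{ab}\Big)^k\;.
\end{equation}
Note that $\omega$ is nonincreasing in $k$.

\emph{The average over rotations.} The copy index carries an $SU(2)$ spin. Singly occupied sites have spin $1/2$ and the other sites have spin $0$. By skew Howe duality \cite{howe}, the space with $p$ particles in each copy splits into inequivalent irreducible representations of $U(N)$, which are the eigenspaces of the total spin $j=0,\dots,p$. By Schur's lemma, $\E_U|\Phi\rangle\langle\Phi|$ is a mixture of the maximally mixed states on these eigenspaces.

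The multiplicity of spin $j$ among $2k$ spins $1/2$ is $(2j+1)(2k)!/[(k-j)!\,(k+j+1)!]$. There are $N!/[(p-k)!\,(N-p-k)!\,(2k)!]$ ways to choose the site occupations. So in the eigenspace $j$ the law of $k$ is
\begin{equation}
\pi_j(k)\propto\frac1{(p-k)!\,(N-p-k)!\,(k-j)!\,(k+j+1)!}\;,\qquad j\le k\le p\;.
\end{equation}
The ratio $\pi_j(k)/\pi_0(k)$ vanishes for $k<j$. For $k\ge j$ it is proportional to $\prod_{i=1}^j(k-i+1)/(k+i+1)$, which is nondecreasing in $k$. Since $\omega$ is nonincreasing, its average is largest for $j=0$.

The law $\pi_0(k)\propto\binom pk\binom{N+1-p}{N-p-k}$ is hypergeometric. It counts the marked balls in $p$ draws without replacement from $N+1$ balls, of which $N-p$ are marked. Drawing with replacement can only increase the average of a convex function \cite{hoeffding}. Therefore
\begin{equation}
e^{\Delta(m)}\le a^{N-p}\Big[b-\frac{N-p}{N+1}\,\frac{ab-g}a\Big]^p=a^{N-p}\Big[1-f+\frac f\nu\Big(1-\frac N{N+1}\,\frac{1-f}a\Big)\Big]^p\;.
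\end{equation}
As $\nu\le1/2$ we have $a\le1+f$, and so $1-2f\le(1-f)/a\le1$. The last square bracket is thus at most $1-f+(f/\nu)(2f+1/N)$. Also $a^{N-p}\le e^{fp}$. Taking logarithms,
\[
\Delta(m)\le fp-fp+Nf(2f+1/N)\;,
\]
which is (\ref{deficit}).

\emph{From the average to every eigenstate.} Along the path $e^{iaB}U$, with $B$ Hermitian, the state evolves under the quadratic Hamiltonian $\sum B_{ij}c_i^\dagger c_j$. The derivative of $S_A$ is linear in $B$, and only the block $B_{A\bar A}$ and its adjoint contribute. The singular value decomposition writes this part as a sum of at most $m$ hopping terms, each between one mode of $A$ and one mode of $\bar A$. Their strengths $\beta_l$ satisfy $\sum_l\beta_l\le\sqrt m\,\|B\|_2$.

In a Jordan-Wigner ordering that puts its two modes next to the cut, each hopping term is a two-qubit interaction. The small incremental entangling theorem \cite{sie} bounds the entangling rate of a two-qubit interaction by a universal constant times its norm, whatever the ancillas. Hence $S_A$ is $C\sqrt m$-Lipschitz in $U$. The same is true of $\langle N_A\rangle$, because the one-body density matrix has norm at most one.

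By (F2), each of these two quantities deviates from its mean by more than $C_2\sqrt m$ with probability at most $e^{-4N}$, for a large constant $C_2$. There are $2^N$ eigenstates and $2^N$ subsystems. A union bound and (\ref{deficit}) show that the following statements hold with probability at least $1-e^{-N}$, with a universal constant $C$.
\begin{itemize}
\item Every eigenstate and every subsystem satisfy
\begin{equation}\label{intresult}
-C\sqrt m\le mh(\nu)-S_A\le\frac{2m^2}N+C\sqrt m\;,\qquad|\langle N_A\rangle-m\nu|\le C\sqrt m\;.
\end{equation}
\item In particular, for $1\ll m\ll N$ the entropy per site tends to the thermal value $h(\nu)$ throughout the spectrum, ground states included.
\end{itemize}

\section{Error scalings and exceptional sites}\label{err}

We now return to (\ref{eth}). Restrict to fillings $\nu\in[\nu_0,1-\nu_0]$, and let constants depend on $\nu_0>0$. For free fermions, $D(\rho_A\|\sigma_A)$ is a sum of binary relative entropies over the eigenvalues of $Q_A$, so it is at most $\|Q_A-\nu\|_2^2/[\nu(1-\nu)]$. Using (\ref{corr}) in that case, and (\ref{rel}) with (\ref{intresult}) in the interacting case, we find in both
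\begin{equation}\label{both}
D(\rho_A\|\sigma_A)\le C\sqrt m\qquad\text{for all eigenstates and all $A$ with }m\le N^{1/33}\;.
\end{equation}
Let $\rho^{\rm Gibbs}$ be the canonical state with $N_p$ particles, at any temperature. It is a mixture of eigenstates, so by convexity it also satisfies (\ref{both}).

Fix $k$ and $\varepsilon$, and take any state obeying (\ref{both}). Call a set $B$ of at most $k$ sites atypical if the trace norm of $\rho_B-\sigma_B$ exceeds $\varepsilon/2$. Suppose that $A$ is a union of $n$ disjoint atypical sets, with $nk\le N^{1/33}$. Subadditivity of entropy and Pinsker's inequality give
\begin{equation}
\frac{n\varepsilon^2}8\le\sum_BD(\rho_B\|\sigma_B)\le D(\rho_A\|\sigma_A)\le C\sqrt{nk}\;.
\end{equation}
So for large $N$ a maximal disjoint family has at most $Ck/\varepsilon^4$ members, and every atypical set meets one of them. Applying this to an eigenstate and to $\rho^{\rm Gibbs}$ gives the first of the conclusions below. The other two describe how sharp our bounds are.
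\begin{itemize}
\item In both classes of models, with probability tending to one, the following holds for every eigenstate in this range of fillings and every temperature. There is a set of at most $Ck^2/\varepsilon^4$ sites such that (\ref{eth}) holds, with error at most $\varepsilon\|\mathcal O\|$, for every $k$-site observable that avoids this set.
\item The exceptional sites cannot be removed in general, in agreement with \cite{outliers}. In the GOE, fill the $N/2$ orbitals with the largest $|\psi^a_1|^2$. The occupation of site $1$ then tends to a constant larger than $1/2$. For the same reason, the constant term in (\ref{corr}) and the threshold $m_0$ in (\ref{main1}) are necessary.
\item The order $m^2/N$ in (\ref{intresult}) is optimal. Free fermions with Gaussian unitary couplings belong to the class of Sec.~\ref{int}, and by (\ref{page}) their deficit at small $f$ is $m^2/2N$. To leading order, no invariant interaction can increase this deficit by more than a factor of four.
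\end{itemize}

\section{Conclusions}

We have extended the thermal behavior of random fermions from typical eigenstates to all of them. For free fermions, the Page curve (\ref{page}) describes every eigenstate and every large subsystem, and it does not depend on the law of the couplings within the class (\ref{smooth}). For interacting fermions, (\ref{intresult}) gives the thermal entropy density in every eigenstate. In both cases few-site observables can violate ETH only if they touch a bounded set of sites. For unitarily invariant interactions, this proves the conjecture of \cite{magan} in a form that covers the whole spectrum.

Some questions remain open. The comparison (\ref{cost}) needs a density, so exactly discrete couplings are not covered. The exponent $1/32$ in (\ref{corr}) was not optimized; for the GOE the same argument with $\mathcal K=SO(N)$ gives the exponent $1$. We have not shown that interactions eliminate the exceptional sites. Finally, we do not know whether the free curve (\ref{page}) is the exact lower bound for all invariant ensembles, which would replace the coefficient $2$ in (\ref{intresult}) by $1/2$ at small $f$.

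\begin{thebibliography}{99}
\bibitem{deutsch} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991).
\bibitem{srednicki} M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
\bibitem{magan} J. M. Mag\'an, \emph{Random free fermions: An analytical example of eigenstate thermalization}, Phys. Rev. Lett. \textbf{116}, 030401 (2016).
\bibitem{sachdev} S. Sachdev, Phys. Rev. X \textbf{5}, 041025 (2015).
\bibitem{lcb} C. Liu, X. Chen and L. Balents, Phys. Rev. B \textbf{97}, 245126 (2018).
\bibitem{lrv} P. {\L}yd\.zba, M. Rigol and L. Vidmar, Phys. Rev. Lett. \textbf{125}, 180604 (2020).
\bibitem{bhk} E. Bianchi, L. Hackl and M. Kieburg, Phys. Rev. B \textbf{103}, L241118 (2021).
\bibitem{review} E. Bianchi, L. Hackl, M. Kieburg, M. Rigol and L. Vidmar, PRX Quantum \textbf{3}, 030201 (2022).
\bibitem{ygc} X.-H. Yu, Z. Gong and J. I. Cirac, Phys. Rev. Research \textbf{5}, 013044 (2023).
\bibitem{pastur} L. Pastur and V. Slavin, arXiv:2405.11342.
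\bibitem{outliers} P. {\L}yd\.zba, M. Mierzejewski, M. Rigol and L. Vidmar, Phys. Rev. Lett. \textbf{131}, 060401 (2023).
\bibitem{guo} X.-K. Guo and Z. Huang, arXiv:2610.01414.
\bibitem{sur} S. Sur, arXiv:2606.29304.
\bibitem{agz} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices} (Cambridge University Press, 2010), Sec.~5.4.
\bibitem{ces} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Commun. Math. Phys. \textbf{388}, 1005 (2021).
\bibitem{kunisky} D. Kunisky, arXiv:2301.09543.
\bibitem{huanggu} Y. Huang and Y. Gu, Phys. Rev. D \textbf{100}, 041901 (2019).
\bibitem{definetti} J. M. Mag\'an, arXiv:1705.03048.
\bibitem{he} Y. He, arXiv:2609.35024.
\bibitem{nanda} M. Nanda and D. Wang, arXiv:2609.39126 (version of October 2026).
\bibitem{hlw} P. Hayden, D. W. Leung and A. Winter, Commun. Math. Phys. \textbf{265}, 95 (2006).
\bibitem{jekel} D. Jekel and S. Kunnawalkam Elayavalli, arXiv:2404.17114.
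\bibitem{foini} L. Foini and J. Kurchan, Phys. Rev. E \textbf{99}, 042139 (2019).
\bibitem{eprsy} L. Erd\H{o}s, S. P\'ech\'e, J. A. Ram\'irez, B. Schlein and H.-T. Yau, Commun. Pure Appl. Math. \textbf{63}, 895 (2010).
\bibitem{eldan} R. Eldan, Geom. Funct. Anal. \textbf{23}, 532 (2013).
\bibitem{elalaoui} A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory \textbf{68}, 7423 (2022).
\bibitem{peschel} I. Peschel, J. Phys. A \textbf{36}, L205 (2003).
\bibitem{eyy} L. Erd\H{o}s, H.-T. Yau and J. Yin, Adv. Math. \textbf{229}, 1435 (2012).
\bibitem{meckes} E. S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups} (Cambridge University Press, 2019), Chap.~5.
\bibitem{collins} B. Collins and P. \'Sniady, Commun. Math. Phys. \textbf{264}, 773 (2006).
\bibitem{rv} M. Rudelson and R. Vershynin, Electron. Commun. Probab. \textbf{18}, no.~82 (2013).
\bibitem{talagrand} M. Talagrand, Publ. Math. IH\'ES \textbf{81}, 73 (1995).
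\bibitem{gross} L. Gross, Amer. J. Math. \textbf{97}, 1061 (1975).
\bibitem{esy} L. Erd\H{o}s, B. Schlein and H.-T. Yau, Ann. Probab. \textbf{37}, 815 (2009).
\bibitem{araki} H. Araki and H. Moriya, Rev. Math. Phys. \textbf{15}, 93 (2003).
\bibitem{howe} R. Howe, \emph{Perspectives on invariant theory}, in The Schur Lectures (1992), Israel Math. Conf. Proc. \textbf{8}, 1 (1995).
\bibitem{hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963), Theorem~4.
\bibitem{sie} K. Van Acoleyen, M. Mari\"en and F. Verstraete, Phys. Rev. Lett. \textbf{111}, 170501 (2013).
\end{thebibliography}

\end{document}
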